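\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\eqdef}{\stackrel{\mathrm{def}}{=}}
\newcommand*\diff{\mathop{}\!\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\MM}{\mathsf{M}}
\newcommand{\GG}{\mathsf{g}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\Id}{\mathsf{Id}_n}
\DeclareMathOperator{\tr}{tr}

\title{Intrinsic dimensional logarithmic Sobolev inequalities via Bismut's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the local intrinsic dimensional logarithmic Sobolev
inequality of Eskenazis and Shenfeld on manifolds of constant curvature, and of
its reverse form. Both follow from one second moment identity for the martingale
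in Bismut's derivative formula: the first by the Cauchy--Schwarz inequality, the
second by the maximum entropy property of Gaussian measures on the line. The
argument needs neither the F\"ollmer process nor a matrix differential inequality.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The inequalities studied in this note are modeled on the following Euclidean
example. Let $P_t=e^{t\Delta/2}$ be the heat semigroup on $\R^n$ and let $\mu$ be
a probability measure with density $f$ with respect to the Gaussian measure
$P_T\delta_x$. The logarithmic Sobolev inequality \cite{Sta59,Gro75} reads
\begin{equation}\label{eq:gross}
\HH(\mu\|P_T\delta_x)\eqdef P_T(f\log f)(x)
\le\frac T2\,P_T\Big(\frac{|\nabla f|^2}{f}\Big)(x).
\end{equation}
Its right-hand side sees only the trace of the Fisher information matrix.
Dembo's refinement \cite{Dem90},
\begin{equation}\label{eq:dembo}
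\HH(\mu\|P_T\delta_x)\le\frac T2P_T\Delta f(x)
+\frac12\log\det\big(\Id-TP_T(f\nabla^2\log f)(x)\big),
\end{equation}
weighs each direction separately, and directions along which $f$ is constant
contribute nothing. For this reason it is called \emph{intrinsic dimensional}.

\subsection{Space forms: the theorem of Eskenazis and Shenfeld}
On manifolds with Ricci curvature bounded below, refinements of \eqref{eq:gross}
involving the ambient dimension were found in \cite{BL06,BBG17,Leh17}. Eskenazis
and Shenfeld \cite[Theorem~4]{ES24} obtained intrinsic dimensional upper and
lower bounds when the sectional curvature is constant. This is the result that we
reprove. The Euclidean and product space inequalities of \cite{ES24} are
independent of it and will not concern us.

Manifolds are assumed to be complete and connected, of dimension $n\ge2$. The
semigroup $P_t=e^{t\Delta/2}$ acts on tensors by stochastic parallel transport
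(see Section~\ref{sec:bm}), and a fixed orthonormal basis identifies tensors at
the point $x$ with vectors and matrices.

\begin{theorem}[Eskenazis--Shenfeld]\label{thm:main}
Suppose that $(\MM,\GG)$ has dimension $n$ and constant sectional curvature
$\kappa\ne0$. Let $T>0$, $x\in\MM$, and let $\diff\mu=f\diff P_T\delta_x$ be a
probability measure with $f$ smooth and positive. Put
\[
b=\nabla\log P_Tf(x),\qquad V=P_T\Big(\frac{(\nabla f)^{\otimes2}}{f}\Big)(x),
\qquad C(t)=\frac{e^{n\kappa t}}{n\kappa}A+tB,
\]
where
\[
A=-e^{-n\kappa T}\Big(P_T\nabla^2f(x)-\frac{P_T\Delta f(x)}{n}\Id\Big),\qquad
B=\Big(\frac{(n-1)\kappa}{2}-\frac{\Delta P_Tf(x)}{n}\Big)\Id.
\]
Then
\begin{equation}\label{eq:upper}
\HH(\mu\|P_T\delta_x)\le\frac12\int_0^T\tr\Big[e^{C(t)-C(T)}
\Big(\Id+V\int_t^Te^{2C(s)-2C(T)}\diff s\Big)^{-1}Ve^{C(t)-C(T)}\Big]\diff t
\end{equation}
and
\begin{equation}\label{eq:lower}
\HH(\mu\|P_T\delta_x)\ge\frac12\int_0^T\tr\Big[e^{C(t)-C(0)}
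\Big(\Id-b^{\otimes2}\int_0^te^{2C(s)-2C(0)}\diff s\Big)^{-1}
b^{\otimes2}e^{C(t)-C(0)}\Big]\diff t.
\end{equation}
\end{theorem}

We ask only that the terms in the statement exist: $P_Tf$ is finite near $x$,
$P_T|\nabla^2f|(x)<\infty$ and, for \eqref{eq:upper},
$P_T(|\nabla f|^2/f)(x)<\infty$. The matrix $V$ is denoted by
$\E_\mu(\nabla\log f)^{\otimes2}$ in \cite{ES24}.

The proof in \cite{ES24}, which builds on \cite{Leh17,ELS20}, follows
$(\nabla\log P_{T-t}f)^{\otimes2}$ along the F\"ollmer process on the frame
bundle. It derives a matrix Riccati inequality for the expectation and then proves
a comparison lemma in order to integrate it. We know of no other proof. The later
works \cite{She24,ARS25} obtain different intrinsic dimensional inequalities, again
from matrix differential inequalities.

\subsection{The method: second moments}
In $\R^n$ one can differentiate $P_Tf(x)=\E f(x+W_T)$ either through $f$ or
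through the Gaussian density. Mixing the two gives, for all $p,q\in\R^n$,
\begin{equation}\label{eq:flat}
\langle\nabla P_Tf(x),q+Tp\rangle
=\E\big[\langle\nabla f(x+W_T),q\rangle+f(x+W_T)\langle p,W_T\rangle\big].
\end{equation}
Now square the random variable on the right and divide by $f$. One of the three
resulting terms has expectation $\langle Vq,q\rangle$. The other two are
\emph{linear} in $f$, so their expectations can be computed exactly. On a
manifold, Bismut's formula takes the place of \eqref{eq:flat}, and in constant
curvature the computation remains exact (Lemma~\ref{lem:main}). Taking $p=Vq$
will give \eqref{eq:upper}, and taking $q=0$ will give \eqref{eq:lower}.

The ingredients are classical. The martingale that we use comes from the work of
Bismut, Elworthy--Li and Thalmaier \cite{Bis84,EL94,Tha97}. Applying
Cauchy--Schwarz to a mixture of two formulas for a derivative is Blachman's proof
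\cite{Bla65} of Stam's inequality. Bismut's formula was combined with the
variational principle for entropy in \cite{ATW09} (see also \cite{CY25}); we test
that principle on a quadratic function of Bismut's weight. From \cite{ES24} we
take the matrices $u(t)$ and $v(t)$ below, together with the observation that
Wang's commutation formula \cite{Wan17} determines $u(t)$. Our contribution is to
deduce both inequalities directly from the second moment identity.

\section{Preliminaries}

We write $\rho=(n-1)\kappa$ and $\HH=\HH(\mu\|P_T\delta_x)$. Call $f$
\emph{regular} if $\inf f>0$ and $f$ is bounded, as is each of its covariant
derivatives. We assume this until Section~\ref{sec:general}, where the assumption
is removed by a cutoff. The function $G_t\eqdef P_{T-t}f$ is then at least
$\inf f$, and each $\nabla^jG_t$ is bounded on $[0,T]\times\MM$. The latter
follows from the local parabolic Schauder estimates, since all unit balls in the
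universal cover are isometric.

\subsection{Commuting derivatives}
Curvature enters the proof through two identities, due to Bochner and to Wang
\cite{Wan17} respectively. For a smooth function $\phi$, and with
$\Delta=\tr\nabla^2$ on tensors,
\begin{equation}\label{eq:commute}
\Delta\nabla\phi-\nabla\Delta\phi=\rho\nabla\phi,\qquad
\Delta\nabla^2\phi-\nabla^2\Delta\phi=2\kappa\big(n\nabla^2\phi-\Delta\phi\cdot\GG\big).
\end{equation}
We include the verification. In an orthonormal frame, the Ricci identity for a
$1$-form is
$\omega_{i;jk}-\omega_{i;kj}=\kappa(\delta_{ik}\omega_j-\delta_{ij}\omega_k)$,
and for a $2$-tensor there is one such term for each index. Denoting covariant
derivatives of $\phi$ by subscripts and summing over $k$, we get
$\phi_{ikk}=\phi_{kik}=(\Delta\phi)_i+\rho\phi_i$, which is the first identity.
The second is the sum of
\begin{gather*}
\phi_{ijkk}-\phi_{ikjk}=\kappa(\phi_{ij}-\delta_{ij}\Delta\phi),\qquad
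\phi_{ikjk}-\phi_{ikkj}=\kappa(n\phi_{ij}-\delta_{ij}\Delta\phi),\\
\phi_{ikkj}-(\Delta\phi)_{ij}=\rho\phi_{ij}.
\end{gather*}

\subsection{The heat flow along Brownian motion}\label{sec:bm}
Let $X_t$ be Brownian motion on $\MM$ started at $x$, let $\Phi_t$ be the parallel
transport of our basis along it, and let $W_t$ be the driving Brownian motion in
$\R^n$, with filtration $\mathcal F_t$. Tensors at $X_t$ are always read in the
frame $\Phi_t$. With this convention, $P_t\Theta(x)\eqdef\E[\Theta(X_t)]$ for a
tensor field $\Theta$.\footnote{In \cite{ES24}, $\E_\mu(\nabla\log f)^{\otimes2}$
is defined as the mean of $(\nabla\log f)^{\otimes 2}$ in the terminal frame of a
process whose law is that of $\Phi$ weighted by $f(X_T)$. It is therefore our $V$.}
For a smooth time-dependent tensor field, It\^o's formula
\cite[Chapters~2--3]{Hsu02} states that
\[
\diff\,\Theta_t(X_t)=\sum_{k=1}^n\nabla_k\Theta_t(X_t)\diff W^k_t
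+\big(\partial_t+\tfrac12\Delta\big)\Theta_t(X_t)\diff t.
\]
Consider the bounded processes
\[
Z_t\eqdef G_t(X_t),\qquad Y_t\eqdef\nabla G_t(X_t),\qquad K_t\eqdef\nabla^2G_t(X_t),
\]
so that $Z_0=1$, $Y_0=b$ and $Z_T=f(X_T)$. As $\partial_tG_t=-\frac12\Delta G_t$,
the identities \eqref{eq:commute} give
\begin{equation}\label{eq:ito}
\diff Z_t=\langle Y_t,\diff W_t\rangle,\qquad
\diff Y_t=K_t\diff W_t+\frac\rho2Y_t\diff t,
\end{equation}
and show that $u(t)\eqdef\E K_t$ solves $u'=\kappa(nu-(\tr u)\Id)$. Thus $\tr u$
is constant, equal to both $\Delta P_Tf(x)$ and $P_T\Delta f(x)$, and the
traceless part of $u$ is proportional to $e^{n\kappa t}$. Since
$u(T)=P_T\nabla^2f(x)$, this means that
\begin{equation}\label{eq:C}
\frac\rho2\Id-u(t)=e^{n\kappa t}A+B=C'(t).
\end{equation}
Finally, set $v(t)\eqdef\E[Y_t^{\otimes2}/Z_t]$, so that $v(0)=b^{\otimes2}$ and
$v(T)=V$. By \eqref{eq:ito}, the drift of $Z_t\log Z_t$ is $|Y_t|^2/(2Z_t)$.
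Hence, as in \cite{CHL97},
\begin{equation}\label{eq:entropy}
\HH=\E[Z_T\log Z_T]=\frac12\int_0^T\tr v(t)\diff t.
\end{equation}

\section{Logarithmic Sobolev inequalities from a second moment identity}

\subsection{Bismut's martingale}
The following lemma is the curved version of \eqref{eq:flat} and of the
computation described after it.

\begin{lemma}\label{lem:main}
Let $0\le t\le\tau\le T$ and let $\xi:[t,\tau]\to\R^n$ be a deterministic $C^1$
curve. For $s\in[t,\tau]$, put
\[
h\eqdef-\xi'-\frac\rho2\xi,\qquad N_s\eqdef\int_t^s\langle h,\diff W\rangle,\qquad
L_s\eqdef\langle Y_s,\xi(s)\rangle+Z_sN_s.
\]
Then $L$ is a martingale, and
\begin{equation}\label{eq:key}
\langle v(t)\xi(t),\xi(t)\rangle\le\E\Big[\frac{L_\tau^2}{Z_\tau}\Big]
=\langle v(\tau)\xi(\tau),\xi(\tau)\rangle
+\int_t^\tau\big(|\xi'+C'\xi|^2-|u\xi|^2\big)\diff s.
\end{equation}
\end{lemma}

\begin{proof}
Since $Z,Y,K$ are bounded and $N$ is Gaussian, all stochastic integrals below are
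true martingales. By \eqref{eq:ito},
\[
\diff\langle Y,\xi\rangle=\langle K\xi,\diff W\rangle-\langle Y,h\rangle\diff s,
\]
while $ZN$ has drift $\langle Y,h\rangle$. So $L$ is a martingale. As $Z$ is also
one, Cauchy--Schwarz gives
\[
\langle Y_t,\xi(t)\rangle^2=\E[L_\tau\,|\,\mathcal F_t]^2
\le Z_t\,\E[L_\tau^2/Z_\tau\,|\,\mathcal F_t].
\]
Dividing by $Z_t$ and averaging proves the inequality in \eqref{eq:key}. For the
equality, expand
\[
\frac{L^2}{Z}=\frac{\langle Y,\xi\rangle^2}{Z}+2\langle Y,\xi\rangle N+ZN^2.
\]
The last two terms vanish at time $t$, and their drifts are, respectively,
\[
2\langle K\xi,h\rangle-2N\langle Y,h\rangle\qquad\text{and}\qquad
Z|h|^2+2N\langle Y,h\rangle.
\]
The sum of these drifts has expectation
$2\langle u\xi,h\rangle+|h|^2=|h+u\xi|^2-|u\xi|^2$, and $h+u\xi=-(\xi'+C'\xi)$ by
\eqref{eq:C}.
\end{proof}

\subsection{The upper and lower bounds}
It remains to choose the curve $\xi$.

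\begin{proof}[Proof of Theorem~\ref{thm:main} for regular $f$]
Write $R(s)=e^{C(s)-C(T)}$ and $S(t)=\int_t^TR(s)^2\diff s$. Since $B$ is scalar,
the symmetric matrices $C(s)$ commute, so $R'=RC'$. Given $p,q\in\R^n$, apply
Lemma~\ref{lem:main} on $[t,T]$ to
\[
\xi(s)\eqdef R(s)^{-1}\big(q+S(s)p\big).
\]
We have $\xi(T)=q$ and $\xi'+C'\xi=R^{-1}(R\xi)'=-Rp$. Dropping the term
$-|u\xi|^2$, we obtain
\begin{equation}\label{eq:pq}
\langle v(t)\xi(t),\xi(t)\rangle\le\E[L_T^2/Z_T]
\le\langle Vq,q\rangle+\langle S(t)p,p\rangle.
\end{equation}

\smallskip\noindent\emph{The upper bound: $p=Vq$.}
Fix $t$ and abbreviate $R=R(t)$, $S=S(t)$. The matrix $\Id+SV$ is invertible,
because a product of two positive semidefinite matrices has nonnegative spectrum.
For $\theta\in\R^n$, take $q=(\Id+SV)^{-1}R\theta$ and $p=Vq$. Then
$\xi(t)=\theta$, and \eqref{eq:pq} becomes
\[
\langle v(t)\theta,\theta\rangle\le\langle Vq,(\Id+SV)q\rangle
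=\langle q,VR\theta\rangle=\big\langle\theta,R(\Id+VS)^{-1}VR\,\theta\big\rangle.
\]
Summing over an orthonormal basis and inserting the result in \eqref{eq:entropy}
gives \eqref{eq:upper}.

\smallskip\noindent\emph{The lower bound: $q=0$.}
We may assume that $b\ne0$, as otherwise \eqref{eq:lower} says that $\HH\ge0$.
Take $t=0$, $q=0$, $p=R(0)^{-1}b$, and set
\[
\sigma\eqdef\langle S(0)p,p\rangle=\int_0^T\big|e^{C(s)-C(0)}b\big|^2\diff s>0.
\]
Now $L_T=Z_TN_T$ and $L_0=\langle b,\xi(0)\rangle=\sigma$. The martingale property
and \eqref{eq:pq} therefore yield
\[
\E[Z_TN_T]=\sigma,\qquad m\eqdef\E[Z_TN_T^2]\le\sigma.
\]
Under the original probability $\mathbb P$, the variable $N_T$ is a centered
Gaussian, with variance $\lambda>0$ since $\sigma\neq0$. Under the equivalent
probability $Z_T\mathbb P$, it has mean $\sigma$ and variance $w=m-\sigma^2>0$. In
particular, $\sigma<1$. Let $\ell$ be the density of $\mathcal N(\sigma,w)$ with
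respect to $\mathcal N(0,\lambda)$. Jensen's inequality gives
$\E[Z_T\log(\ell(N_T)/Z_T)]\le\log\E\,\ell(N_T)=0$. Using $y-1\ge\log y$ and then
$m\le\sigma$, we conclude that
\begin{equation}\label{eq:lower-closed}
\HH\ge\E[Z_T\log\ell(N_T)]=\frac12\Big(\frac m\lambda-1+\log\frac\lambda w\Big)
\ge\frac12\log\frac{m}{m-\sigma^2}\ge-\frac12\log(1-\sigma).
\end{equation}
This is \eqref{eq:lower}. Indeed, by Jacobi's formula the trace in
\eqref{eq:lower} is the derivative in $t$ of
\[
-\log\det\Big(\Id-b^{\otimes2}\int_0^te^{2C(s)-2C(0)}\diff s\Big)
=-\log\Big(1-\int_0^t\big|e^{C(s)-C(0)}b\big|^2\diff s\Big).\qedhere
\]
\end{proof}

In the same way, the trace in \eqref{eq:upper} is the derivative of
$-\log\det(\Id+VS(t))$. Theorem~\ref{thm:main} can thus be written in the closed
form
\begin{equation}\label{eq:closed}
-\frac12\log\Big(1-\int_0^T\big|e^{C(s)-C(0)}b\big|^2\diff s\Big)\le\HH
\le\frac12\log\det\Big(\Id+V\int_0^Te^{2C(s)-2C(T)}\diff s\Big).
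\end{equation}

\subsection{Discussion}
We compare the argument with the original one in two respects.

\medskip\noindent\textbf{Linear vs.\ nonlinear equations.}
The two proofs share the commutation relations \eqref{eq:commute} and the entropy
formula \eqref{eq:entropy}, although here the latter serves only for the upper
bound. Apart from these, we used just the linear equations \eqref{eq:ito} and the
product rule. This removes the construction of the F\"ollmer process, the
stochastic differential equations for $\nabla\log G_t$ and its tensor square, the
Riccati inequality, and the lemma on matrix Bernoulli inequalities. Since $v(t)$ is
never inverted, there is also no need to perturb $f$ so as to make it positive
definite.

\medskip\noindent\textbf{Explicit vs.\ implicit bounds.}
Section~9 of \cite{ES24} also contains stronger, implicit bounds. They follow from
Lemma~\ref{lem:main} if one keeps the term $-|u\xi|^2$. Here $\kappa=0$ is
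allowed, with $C'$ defined as the left-hand side of \eqref{eq:C}.

\begin{proposition}[Eskenazis--Shenfeld]\label{prop:implicit}
Let $U$ be a symmetric solution of $U'=(U-u)^2+\rho U$ on $[0,T]$. If $U(T)=V$,
then $\HH\le\frac12\int_0^T\tr U(t)\diff t$. If $U(0)=b^{\otimes2}$, then
$\HH\ge\frac12\int_0^T\tr U(t)\diff t$.
\end{proposition}

\begin{proof}
By \eqref{eq:C}, $U'=U^2+C'U+UC'+u^2$. For any solution of the linear equation
$\xi'+C'\xi=-U\xi$, the integrand in \eqref{eq:key} is therefore
$|U\xi|^2-|u\xi|^2=-\langle U\xi,\xi\rangle'$. Thus \eqref{eq:key} says that
$\langle(v-U)\xi,\xi\rangle$ is nondecreasing. The value of $\xi$ at any one time
is arbitrary, so $v\preceq U$ in the first case and $v\succeq U$ in the second.
Now apply \eqref{eq:entropy}.
\end{proof}

The same monotonicity, applied to the local solution with $U(t)=v(t)$, gives
$v'\succeq(v-u)^2+\rho v$ (note that $v$ is $C^1$ by It\^o's formula). So the
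``master'' inequality, which is the starting point of \cite[Section~10]{ES24}, is
also a consequence of Lemma~\ref{lem:main}.

\section{General densities}\label{sec:general}

Regularity of $f$ is assumed tacitly in \cite{ES24}. For completeness, we give the
approximation argument under the assumptions stated after Theorem~\ref{thm:main}.

Lifting $f$ to the universal cover changes none of the quantities involved, and on
a sphere every smooth positive function is regular. We may thus assume that $\MM$
is hyperbolic space. By \cite[Theorem~3.1]{DM88}, its heat kernel satisfies,
uniformly in $t\in[T/2,T]$ and $y,z\in\MM$,
\begin{equation}\label{eq:kernel}
\mathsf p_t(z,y)\asymp(1+d)^{\frac{n-1}2}
\exp\Big(-\frac{d^2}{2t}-\frac{(n-1)\sqrt{-\kappa}}{2}\,d\Big),\qquad d=d(z,y).
\end{equation}
Let $\nu=P_T\delta_x$ and $r=d(x,\cdot)$. Fix a smooth $\chi:\R\to[0,1]$ equal to
$1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For $k\ge1$, the function
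$f_k\eqdef\chi(r-k)^2f+1/k$ is regular. Since $\nabla r$ and $\nabla^2r$ are
bounded on $\{r\ge1\}$, we have, uniformly in $k$,
\begin{equation}\label{eq:dominate}
f_k\le f+1,\qquad\frac{|\nabla f_k|^2}{f_k}\lesssim f+\frac{|\nabla f|^2}{f},
\qquad|\nabla^2f_k|\lesssim f+|\nabla f|+|\nabla^2f|.
\end{equation}

We first treat the integrals against $\nu$. By \eqref{eq:kernel}, the density
$\psi$ of $r$ under $\nu$ satisfies $\int_s^\infty\psi\lesssim\psi(s)$ for
$s\ge1$. In polar coordinates,
$|\nabla f|(r,\theta)\le|\nabla f|(1,\theta)+\int_1^r|\nabla^2f|(s,\theta)\diff s$
for $r\ge1$, so Fubini's theorem gives $|\nabla f|\in L_1(\nu)$. By
\eqref{eq:dominate} and dominated convergence,
$P_T\nabla^2f_k(x)\to P_T\nabla^2f(x)$, and the matrices $V$ converge whenever
$|\nabla f|^2/f\in L_1(\nu)$. Also $\int f_k\log f_k\diff\nu\to\HH$, by dominated
convergence if $\HH<\infty$ and by Fatou's lemma otherwise.

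Next we treat the derivatives at $x$. Choose $\delta>0$ such that $P_Tf$ is finite
on $\{r\le2\delta\}$, and a finite $\delta$-net $\{z_i\}$ of the sphere
$\{r=2\delta\}$. If $r(z)\le\delta$ and $r(y)\ge2\delta$, then some $z_i$
satisfies $d(z_i,y)\le r(y)-\delta\le d(z,y)$. Hence \eqref{eq:kernel} gives
$\mathsf p_t(z,y)\lesssim\sum_i\mathsf p_T(z_i,y)$ for $t\in[T/2,T]$. It follows
that $P_tf_k\to P_tf$ uniformly on $[T/2,T]\times\{r\le\delta\}$. By the interior
estimates for the heat equation, $P_Tf_k\to P_Tf$ in $C^2$ near $x$.

We can now apply \eqref{eq:closed} to $f_k/P_Tf_k(x)$ and let $k\to\infty$, with
the convention $-\log0=+\infty$. This proves Theorem~\ref{thm:main} in general.
Proposition~\ref{prop:implicit}, with $u$ given by \eqref{eq:C}, passes to the
limit as well, because a solution of an ordinary differential equation on $[0,T]$
persists and varies continuously under small changes of the data.

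\end{document}
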